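\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\fgmod}{mod}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tor}{Tor}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\bn}{\mathbb{N}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sK}{\mathscr{K}}
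\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\ua}{\underline{a}}
\newcommand{\uc}{\underline{c}}
\newcommand{\ud}{\underline{d}}
\newcommand{\um}{\underline{m}}
\newcommand{\un}{\underline{n}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\by}{\mathbf{y}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notations}[theorem]{Notations}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Coherent functors and uniform asymptotic stability]{Coherent functors and uniform asymptotic stability over arbitrary Noetherian rings}
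\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13D07, 13C15; Secondary 13A02, 13A30, 13D02, 13D40}
\keywords{Coherent functors; Powers of ideals; Depth and grade; Prime filtrations; Hilbert polynomials; Betti and Bass numbers}

\begin{document}

\begin{abstract}
Consider the modules $L_{\un}=F(M/I_1^{n_1}\cdots I_r^{n_r}N)$, where $F$ is a coherent functor and $N\subseteq M$ are finitely generated modules over a Noetherian ring $R$. We prove that $\grade(J,L_{\un})$ stabilizes from an index that does not depend on the ideal $J$. The same holds for the depth, projective dimension and injective dimension of all localizations of $L_{\un}$. No hypothesis on $R$ is needed; for grade, depth and injective dimension this is new already for $M/I^nM$. We extend the stability of associated primes to all subfunctors of coherent functors. We show that the $L_{\un}$ have prime filtrations involving finitely many primes, with polynomial multiplicities. When $R$ is local and the lengths are finite, we find the exact degree of the length polynomial, and its optimal upper bound. Examples show that the results fail for finitely generated functors, and that Betti and Bass numbers need not become polynomial uniformly in the homological degree. As an application, the indices of stability of an ideal in a polynomial ring over a field are bounded in terms of the number and degrees of its generators alone.
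\end{abstract}
\maketitle

\section{Introduction}
Throughout, $R$ is a commutative Noetherian ring, $\fgmod(R)$ is the category of finitely generated $R$-modules, and $\lambda_R$ denotes length. Take an ideal $I$ and $M\in\fgmod(R)$. Two theorems of Brodmann \cite{B79a,B79b} say that $\Ass_R(M/I^nM)$ is independent of $n$ for large $n$, and that so is $\grade(J,M/I^nM)$ for each ideal $J$. In the second theorem, the meaning of `large' depends on $J$. To remove this dependence, one has to show that the depths of all the localizations $(M/I^nM)_\fp$ stabilize simultaneously.

In \cite{RS06}, Rotthaus-\c{S}ega obtained simultaneous stabilization when $R$ is excellent, $M$ is Cohen-Macaulay, and $I$ contains an $M$-regular element. Put $\bar R=R/(I+\ann_R M)$. In \cite[Thms.~1.1 and 4.1]{Ki22}, Kimura proved it when $\bar R$ is semi-local, and also when $\bar R$ is catenary and the Cohen-Macaulay locus of every domain $\bar R/\fp$ contains a non-empty open set. In \cite{Ki23}, he treated projective dimension and Betti numbers and, under conditions of a similar kind, injective dimension and Bass numbers. His arguments use the openness of certain loci, which is not available over a general Noetherian ring.

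Brodmann's theorems were carried over to products of powers of several ideals by Kingsbury-Sharp \cite{KS96}, West \cite{West04} and Katz-West \cite{KW04}. For lengths, Kodiyalam \cite{Ko93} and Theodorescu \cite{Th02} established the polynomial growth of Ext and Tor modules of $M/I^nM$, and bounded the degrees. Exact degrees are known in special situations, see for instance \cite{KT07,CKST10,HW11}. All these functors belong to the following class.

\begin{definition}[\cite{A66,H98}]
Write $h_E=\Hom_R(E,-)$. An $R$-linear functor on $\fgmod(R)$ is \emph{finitely generated} if it is a quotient of some $h_E$, and \emph{coherent} if it is the cokernel of some morphism $h_{E'}\to h_E$, where $E,E'\in\fgmod(R)$.
\end{definition}

Se \cite[Thm.~1.11]{Se17} and Banda-Melkersson \cite{BM19} proved the stability theorems for $F(M/I^nM)$ with $F$ coherent. Related frameworks for graded modules that are not finitely generated are given in \cite{Ha06,KP13,P24}. Our starting point is \cite[Thm.~2.12]{DGPPS}, where Dey-Ghosh-Pramanik-Puthenpurakal-Sahoo considered $L_{\un}=F(M/\bI^{\un}N)$ with $N\subseteq M$ and $\bI^{\un}=I_1^{n_1}\cdots I_r^{n_r}$. They showed that $\Ass_R(L_{\un})$ stabilizes, that $\grade(J,L_{\un})$ stabilizes for each fixed $J$, and that $\lambda_R(L_{\un})$, if finite, is eventually a polynomial $P$. For local $R$ they obtained $\deg P\le\max\{\dim F(M),\ell_M(\bI)-r\}$, with equality if $\dim F(M)>\ell_M(\bI)-r$. Here $\ell_M(\bI)$ is the dimension of $\bigoplus_{\un}\bI^{\un}M/\fm\bI^{\un}M$.

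We strengthen each part of that theorem. Let $\un\wedge\uc$ be the componentwise minimum, and call the fibres of the map $\un\mapsto\un\wedge\uc$ on $\bn^r$ the \emph{$\uc$-cells}. There are finitely many of them, and $\{\un:\un\ge\uc\}$ is one.

\begin{theorem}[See Theorem~\ref{th:main}]\label{th:intro}
Let $I_1,\dots,I_r$ be ideals of a Noetherian ring $R$, and let $N\subseteq M$ be in $\fgmod(R)$. Let $F$ be a coherent functor, and $F'$ any subfunctor of $F$. Put $L_{\un}=F(M/\bI^{\un}N)$. There is $\uc\in\bn^r$ with the following properties.
\begin{enumerate}[\rm (1)]
\item For all $\un\in\bn^r$, all ideals $J$ and all prime ideals $\fp$,
\[
\grade(J,L_{\un})=\grade(J,L_{\un\wedge\uc})\quad\text{and}\quad\depth (L_{\un})_\fp=\depth (L_{\un\wedge\uc})_\fp .
\]
\item The set $\Ass_R F'(M/\bI^{\un}N)$ depends only on $\un\wedge\uc$.
\item The $L_{\un}$ have prime filtrations in which only finitely many primes occur altogether, each with a multiplicity that is polynomial on every $\uc$-cell.
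\item Suppose that $(R,\fm)$ is local, $I:=I_1\cdots I_r\ne R$, and $\lambda_R(L_{\un})$ is finite for $\un\gg0$. Put $\sC=\bigoplus_{n\ge0}\coker\big(F(M)\to F(M/I^nN)\big)$, a module over $R[It]$. Then the length polynomial $P$ satisfies
\[
\deg P=\max\{\dim F(M),\,\dim(\sC/\fm\sC)-1\}\le\max\{\dim F(M),\,\ell_N(I)-1\},
\]
where $\ell_N(I)$ is the analytic spread of $I$ on $N$.
\end{enumerate}
\end{theorem}

The main point is that $\uc$ in (1) is independent of $J$ and $\fp$. Taking $r=1$, $N=M$ and $F$ the identity, this removes all the hypotheses from Kimura's theorem. In place of open loci we use a formula: there is a finite set of primes such that every $\fp$ contains a member $\fq$ of this set with
\[
\depth (L_{\un})_\fp=\depth (L_{\un})_\fq+\depth (R/\fq)_\fp\quad\text{for all }\un\in\bn^r .
\]
The last term may vary badly with $\fp$, but it does not involve $\un$.

Part (2) covers the homology functor of any complex $E_2\to E_1\to E_0$ in which only $E_1$ is assumed finitely generated. For these functors, Se \cite[Sec.~5]{Se17} proved stability over one-dimensional domains. Part (3) is a form of polynomial growth that needs no finiteness of length. For $M/I^nM$, filtrations with finitely many primes and polynomially \emph{bounded} multiplicities were found by Huneke-Smirnov \cite{HS15}. In (4), the number $\ell_N(I)-1$ is attained for every choice of $M$, $N$ and the ideals with $\ell_N(I)\ge1$ (Remark~\ref{rmk:optimal}). We prove (1) and (3) in a form that also allows non-standard gradings; the cells are then replaced by semilinear sets. Results of this shape for finely graded modules over semigroup rings appear in \cite{DMMOW}. Example~\ref{ex:functors} shows that stability of grade and polynomial growth both fail for subfunctors of coherent functors, and that for finitely generated functors stability of associated primes fails as well.

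There are several applications. Projective and injective dimensions stabilize at all primes simultaneously, and for fixed $i$ the $i$th Betti and Bass numbers become polynomial at all primes simultaneously (Theorem~\ref{th:homological}). It is natural to hope for uniformity in $i$ too, but this is false (Example~\ref{ex:nonuniform}). Kodiyalam asked whether the Betti polynomials of the powers of an ideal have degree one less than its analytic spread, see \cite{KT07}. We prove that $\beta_i^R(M/\bI^{\un}N)$ has degree $\ell_N(I)-1$ for $1\le i\le\ell_N(I)$, over every local ring (Theorem~\ref{th:betti}). We also deduce the stability of Serre depth conjectured by Ficarra \cite[Conj.~G]{F26} (Corollary~\ref{cor:serre}), and a bound of Stillman type for indices of stability (Theorem~\ref{th:stillman}).

Section~\ref{sec:main} constructs the prime filtrations and derives Theorem~\ref{th:intro} from them. The applications are proved in Section~\ref{sec:appl}.

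\section{Main results}\label{sec:main}

\begin{notations}
We write $\bn=\{0,1,2,\dots\}$, order $\bn^r$ componentwise, and put $z^{\un}=z_1^{n_1}\cdots z_r^{n_r}$. On a $\uc$-cell, each coordinate $n_i$ is either fixed at a value less than $c_i$, or runs over all integers $\ge c_i$. Enlarging $\uc$ refines the partition into cells. A subset of $\bn^r$ is \emph{semilinear} if it is a finite union of sets $\ua+\bn\ud_1+\dots+\bn\ud_m$ with $\ua,\ud_j\in\bn^r$. Semilinear sets are closed under finite intersections and complements \cite{GS66}.

The degree of a polynomial is its total degree. Our conventions are $\deg0=\dim0=-1$, $\depth 0=\infty$, $\pd0=\id0=-\infty$, and $\grade(J,L)=\infty$ if $JL=L$.
\end{notations}

\begin{setup}\label{setup}
Let $D\subseteq\bn^r\setminus\{\underline0\}$ be a finite set. Let $A\subseteq B$ be $\bn^r$-graded rings with $A_{\underline0}=B_{\underline0}=R$, each generated over $R$ by finitely many homogeneous elements with degrees in $D$. Let $\sM$ be a finitely generated $\bn^r$-graded $B$-module, and $\sN\subseteq\sM$ a finitely generated graded $A$-submodule. Let $F$ be a coherent functor. Put
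\[
G=\sM/\sN\qquad\text{and}\qquad L_{\un}=F(G_{\un}).
\]
The \emph{standard case} is the case in which $D$ consists of the $r$ unit vectors.
\end{setup}

\begin{example}\label{ex:setup}
Take $B=R[t_1,\dots,t_r]$, $A=R[I_1t_1,\dots,I_rt_r]$, $\sM=M\otimes_RB$ and $\sN=\bigoplus\bI^{\un}Nt^{\un}$. This is a standard case, with $G_{\un}=M/\bI^{\un}N$. The setup also includes the components of any finitely generated $\bn^r$-graded $B$-module, and the quotients $R/\fa_{\un}$ for a graded family of ideals whose Rees algebra $\bigoplus\fa_{\un}t^{\un}$ is finitely generated.
\end{example}

We use the following facts freely. For $E\in\fgmod(R)$, the functors $\Ext^i_R(E,-)$ and $\Tor_i^R(E,-)$ are coherent, and so are the Koszul cohomology functors \cite[Exam.~2.3--2.5]{H98}. A composition of coherent functors is coherent \cite[Thm.~3.4]{BM19}. A presentation $h_{E'}\to h_E\to F\to0$ comes from a homomorphism $E\to E'$. Hence it extends $F$ to all $R$-modules, and the extension commutes with direct sums. For a graded $B$-module $X$, this makes $F(X)=\bigoplus F(X_{\un})$ a graded $B$-module. It is a subquotient of a finite direct sum of copies of $X$, so it is finitely generated if $X$ is. The same applies to $A$-modules.

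\begin{definition}
Fix $D$ as in Setup~\ref{setup}.
\begin{enumerate}[\rm (1)]
\item A function $h:\bn^r\to\bn$ is a \emph{counting function} if $\sum h(\un)z^{\un}$ is a finite, possibly empty, sum of series of the form
\begin{equation}\label{eq:basic}
\frac{z^{\ua}}{(1-z^{\ud_1})\cdots(1-z^{\ud_m})},\qquad \ua\in\bn^r,\quad m\ge0,\quad \ud_j\in D .
\end{equation}
\item An $\bn^r$-graded $R$-module $X$ is \emph{rationally filtered} if there are counting functions $h_\fp$ for $\fp\in\Spec R$, all but finitely many of them zero, such that each $X_{\un}$ has a finite prime filtration in which $R/\fp$ occurs exactly $h_\fp(\un)$ times.
\item An \emph{admissible partition} is a partition of $\bn^r$ into finitely many semilinear sets. In the standard case we require, in addition, that it be the partition into $\uc$-cells for some $\uc$.
\end{enumerate}
\end{definition}

An extension of two rationally filtered modules is rationally filtered. Finitely many admissible partitions have an admissible common refinement.

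\begin{lemma}\label{lem:count}
Let $h$ be a counting function. There is an admissible partition on each part of which $h$ is either identically zero or nowhere zero. In the standard case, it can be chosen so that $h$ is given by a polynomial over $\mathbb Q$ on each cell. The polynomial $P$ giving $h(\un)$ for $\un\gg0$ then has the same degree as $P(t,\dots,t)$.
\end{lemma}

\begin{proof}
The series \eqref{eq:basic} has non-negative coefficients and support $\ua+\sum_j\bn\ud_j$. So the support of $h$ and its complement are semilinear.

In the standard case, \eqref{eq:basic} has the form $\prod_iz_i^{a_i}(1-z_i)^{-b_i}$. For $n_i>a_i$, the coefficient of $z_i^{n_i}$ in the $i$th factor is $0$ if $b_i=0$, and is $\binom{n_i-a_i+b_i-1}{b_i-1}>0$ otherwise. Choose $c_i>a_i$ for all $i$ and all summands. On each $\uc$-cell, each summand is then given by a polynomial, and is identically zero or everywhere positive. On the cell $\un\ge\uc$, the form of highest degree of a non-zero summand is a positive multiple of a monomial. Hence the form of highest degree of $P$ has non-negative coefficients, which gives the last assertion.
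\end{proof}

The next proof is the d\'evissage behind generic freeness, in the version of Hochster-Roberts \cite[Lem.~8.1]{HR74}. We do not localize, and we keep track of degrees.

\begin{lemma}\label{lem:devissage}
Let $S=R[x_1,\dots,x_s]$ be a polynomial ring with $\deg x_j\in D$, and let $0\le u\le s$. Let $X$ be a finitely generated $\bn^r$-graded $S$-module, and $Y\subseteq X$ a finitely generated graded $R[x_1,\dots,x_u]$-submodule. Then $X/Y$ is rationally filtered.
\end{lemma}

\begin{proof}
We use induction on $s$. If $s=0$, then $X/Y$ has finitely many non-zero components, and any prime filtrations of them will do.

Let $s\ge1$. If $u=s$, replace $(X,Y,u)$ by $(X/Y,0,0)$. So we may assume $u<s$. Put $S'=R[x_1,\dots,x_{s-1}]$, $x=x_s$ and $\ud=\deg x$. Choose a finitely generated graded $S'$-submodule $X^0$ of $X$ that contains $Y$ and generates $X$ over $S$. The $S'$-modules $X^j=X^0+xX^0+\dots+x^jX^0$ are finitely generated, and their union is $X$. For $j\ge1$, multiplication by $x^j$ gives
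\[
X^j/X^{j-1}\cong(X^0/Z^j)(-j\ud),\quad\text{where } Z^j=\{\xi\in X^0:x^j\xi\in X^{j-1}\}.
\]
As $xX^{j-1}\subseteq X^j$, the $Z^j$ form an ascending chain. Choose $k$ such that $Z^j=Z^{k+1}$ for all $j>k$.

By induction, $X^k/Y$ and $X^0/Z^{k+1}$ are rationally filtered. Let $H'_\fp(z)$ and $H''_\fp(z)$ be the generating series of their multiplicities. Since $\ud\ne\underline0$, the chain $Y\subseteq X^k\subseteq X^{k+1}\subseteq\cdots$ reaches $X$ after finitely many steps in each degree. Refining it, we get prime filtrations of the $(X/Y)_{\un}$ in which the multiplicity of $R/\fp$ has generating series
\[
H'_\fp(z)+\frac{z^{(k+1)\ud}}{1-z^{\ud}}\,H''_\fp(z).
\]
This is a finite sum of series \eqref{eq:basic}, and it is zero for all but finitely many $\fp$.
\end{proof}

The following lemma takes the place of the Artin-Rees computations in \cite{Th02}, \cite{Se17} and \cite[Thm.~2.6]{DGPPS}.

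\begin{lemma}\label{lem:kercoker}
With Setup~\ref{setup}, let $\pi:\sM\to G$ be the projection, and consider the exact sequence of graded $A$-modules
\begin{equation}\label{eq:four}
0\to\sK\to F(\sM)\xrightarrow{F(\pi)}F(G)\to\sC\to0 .
\end{equation}
Then $\sK$ and $\sC$ are finitely generated over $A$, and $\Supp_A\sC\subseteq\Supp_A\sN$.
\end{lemma}

\begin{proof}
For $E\in\fgmod(R)$, the kernel of $h_E(\pi)$ is $\Hom_R(E,\sN)$, and its cokernel embeds in $\Ext^1_R(E,\sN)$. Both are therefore $A$-subquotients of finite direct sums of copies of $\sN$.

Take a presentation $h_{E'}\to h_E\to F\to0$. Let $Z\subseteq h_E(\sM)$ and $Z'\subseteq h_E(G)$ be the images of $h_{E'}(\sM)$ and $h_{E'}(G)$. The snake lemma gives an exact sequence
\[
\ker h_E(\pi)\to\sK\to\coker(Z\to Z')\to\coker h_E(\pi)\to\sC\to0 .
\]
Its third term is a quotient of $\coker h_{E'}(\pi)$. All the assertions follow.
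\end{proof}

\begin{theorem}\label{th:filtration}
With Setup~\ref{setup}, the following hold.
\begin{enumerate}[\rm (1)]
\item The module $\bigoplus_{\un}L_{\un}$ is rationally filtered.
\item If a prime ideal $\fq$ annihilates every $L_{\un}$, then there is $f\in R\setminus\fq$ such that $(L_{\un})_f$ is free over $(R/\fq)_f$ for every $\un$. Its rank is a counting function of $\un$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Map a polynomial ring $R[x_1,\dots,x_s]$ with $\deg x_j\in D$ onto $B$, in such a way that $R[x_1,\dots,x_u]$ maps onto $A$. By Lemmas~\ref{lem:devissage} and \ref{lem:kercoker}, both $F(\sM)/\sK$ and $\sC$ are rationally filtered. By \eqref{eq:four}, so is $F(G)$.

(2) The finitely many primes occurring in the filtrations all contain $\fq$. Choose $f\notin\fq$ lying in each of them other than $\fq$. Then the $(R/\fq)_f$-module $(L_{\un})_f$ has a filtration with $h_\fq(\un)$ factors, all free of rank one.
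\end{proof}

We now compare depths at different primes. Passing from a prime to nearby primes through generic freeness and Noetherian induction is also the method of \cite[Sec.~3]{Ki23}. What matters below is that nothing is assumed about the singularities or the dimension of $R/\fq$.

\begin{lemma}\label{lem:depth}
Let $(R,\fm)$ be local, $\fq$ a prime ideal generated by $\by=y_1,\dots,y_s$, and $L\in\fgmod(R)$. If all the Koszul cohomology modules $H^j(\by;L)$ are free over $R/\fq$, then
\[
\depth L=\depth L_\fq+\depth R/\fq .
\]
\end{lemma}

\begin{proof}
We may assume $L\ne0$, so that $H^s(\by;L)\cong L/\fq L\ne0$. Let $g$ be least with $H^g(\by;L)\neq0$. A non-zero free $R/\fq$-module remains non-zero at $\fq$. So $g=\depth L_\fq$, by the depth sensitivity of the Koszul complex \cite[Thm.~1.6.17]{BH98}. Put $e=\depth R/\fq$, and let $\mathbf x$ generate $\fm$. In the spectral sequence
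\[
E_2^{a,b}=H^a\big(\mathbf x;H^b(\by;L)\big)\Longrightarrow H^{a+b}(\mathbf x,\by;L)
\]
we have $E_2^{a,b}=0$ if $a<e$ or $b<g$, and $E_2^{e,g}\ne0$. Thus the first non-zero $H^i(\mathbf x,\by;L)$ occurs at $i=e+g$. As $\mathbf x,\by$ generate $\fm$, this index is $\depth L$.
\end{proof}

\begin{lemma}\label{lem:cover}
Suppose an element $f_\fq\notin\fq$ is given for every $\fq\in\Spec R$. Then finitely many of the sets $V(\fq)\setminus V(f_\fq)$ cover $\Spec R$.
\end{lemma}

\begin{proof}
Otherwise, some closed set is minimal among those not covered by finitely many of these sets. It is irreducible, say equal to $V(\fq)$. But $V(\fq)$ is the union of $V(\fq)\setminus V(f_\fq)$ and a strictly smaller closed set, a contradiction.
\end{proof}

\begin{theorem}\label{th:uniform}
With Setup~\ref{setup}, there is a finite set $Q\subseteq\Spec R$ such that each prime $\fp$ contains some $\fq\in Q$ with
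\begin{equation}\label{eq:generic}
\depth (L_{\un})_\fp=\depth (L_{\un})_\fq+\depth (R/\fq)_\fp\quad\text{for all }\un\in\bn^r .
\end{equation}
Moreover, there is an admissible partition such that, whenever $\um$ and $\un$ lie in the same part,
\[
\depth (L_{\um})_\fp=\depth (L_{\un})_\fp,\quad \grade(J,L_{\um})=\grade(J,L_{\un}),\quad \Ass_RL_{\um}=\Ass_RL_{\un}
\]
for all primes $\fp$ and all ideals $J$.
\end{theorem}

\begin{proof}
Let $\fq$ be a prime, with generators $\by=y_1,\dots,y_s$. The functors $H^j(\by;F(-))$ for $0\le j\le s$ are coherent and annihilated by $\fq$. Theorem~\ref{th:filtration}(2) gives $f_\fq\notin\fq$ such that $H^j(\by;L_{\un})_{f_\fq}$ is free over $(R/\fq)_{f_\fq}$ for all $j$ and $\un$. Its rank $h_{\fq,j}(\un)$ is a counting function. By Lemma~\ref{lem:depth} over $R_\fp$, the equality \eqref{eq:generic} holds for every $\fp\in V(\fq)\setminus V(f_\fq)$. Lemma~\ref{lem:cover} now provides $Q$.

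By Lemma~\ref{lem:count}, there is an admissible partition on each part of which each of the finitely many functions $h_{\fq,j}$ with $\fq\in Q$ is identically zero or nowhere zero. For $\fq\in Q$, the value
\[
\depth (L_{\un})_\fq=\inf\{j:h_{\fq,j}(\un)\ne0\}
\]
is constant on each part. By \eqref{eq:generic}, so is the depth at every prime. Finally, for any $L\in\fgmod(R)$ one has $\Ass_RL=\{\fp:\depth L_\fp=0\}$ and $\grade(J,L)=\inf\{\depth L_\fp:\fp\supseteq J\}$, see \cite[Prop.~1.2.10]{BH98}.
\end{proof}

For the rest of this section, $G_{\un}=M/\bI^{\un}N$ as in Example~\ref{ex:setup}. By a subfunctor $F'$ of $F$ we mean a choice of $R$-submodules $F'(X)\subseteq F(X)$ preserved by all the maps $F(\phi)$. It need not be finitely generated.

\begin{proposition}\label{prop:sub}
Let $F'$ be a subfunctor of a coherent functor $F$. There is $\uc\in\bn^r$ such that $\Ass_RF'(M/\bI^{\un}N)$ is constant on each $\uc$-cell.
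\end{proposition}

\begin{proof}
We have $\Ass_RF'(G_{\un})\subseteq\Ass_RF(G_{\un})$, and by Theorem~\ref{th:filtration}(1) the union of these sets is finite. So it suffices to treat one prime $\fp$. Put
\[
H=\Hom_R(R/\fp,F(-))\qquad\text{and}\qquad H'=\Hom_R(R/\fp,F'(-)).
\]
Then $H$ is coherent, $H'$ is a subfunctor of $H$, and $\fp\in\Ass_RF'(G_{\un})$ if and only if $H'(G_{\un})_\fp\ne0$.

With $U=H(M)$, the sequence \eqref{eq:four} for the functor $H$ reads, in degree $\un$,
\[
0\to\sK_{\un}\to U\to H(G_{\un})\to\sC_{\un}\to0 .
\]
Let $W_{\un}\subseteq U$ be the preimage of $H'(G_{\un})$, and let $\sC'_{\un}\subseteq\sC_{\un}$ be the image of $H'(G_{\un})$. We obtain an exact sequence
\begin{equation}\label{eq:sub}
0\to W_{\un}/\sK_{\un}\to H'(G_{\un})\to\sC'_{\un}\to0 .
\end{equation}
Homogeneous elements of $A$ act on $H(G)$ through $R$-linear maps between the $G_{\un}$, so they preserve $\bigoplus H'(G_{\un})$. Hence $\bigoplus\sC'_{\un}$ is an $A$-submodule of $\sC$, and is finitely generated. By Theorem~\ref{th:filtration}(2), applied to this module and the identity functor, $\dim_{\kappa(\fp)}(\sC'_{\un})_\fp$ is a counting function. So for large $\uc$, whether it vanishes depends only on the $\uc$-cell of $\un$.

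If $\um\ge\un$, then $M\to G_{\un}$ factors through $G_{\um}$. Therefore $W_{\um}\subseteq W_{\un}$ and $\sK_{\um}\subseteq\sK_{\un}$. Thus the functions $\dim_{\kappa(\fp)}(W_{\un})_\fp$ and $\dim_{\kappa(\fp)}(\sK_{\un})_\fp$ are non-increasing, and they take finitely many values. By Dickson's lemma, the set on which one of them is at most a given value is a finite union of sets $\ua+\bn^r$. So both functions are constant on $\uc$-cells for large $\uc$. Now localize \eqref{eq:sub} at $\fp$.
\end{proof}

\begin{remark}
Let $E_2\to E_1\to E_0$ be a complex of $R$-modules with $E_1$ finitely generated. Then $H_1(E_\bullet\otimes_R-)$ is a subfunctor of the coherent functor $\coker(E_2\to E_1)\otimes_R-$. So Proposition~\ref{prop:sub} applies to the functors of \cite[Sec.~5]{Se17} over every Noetherian ring.
\end{remark}

\begin{notation}\label{not:deg}
Let $(R,\fm,k)$ be local, and suppose that $I:=I_1\cdots I_r$ is a proper ideal. Over the Rees ring $R[It]$, consider the modules
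\[
\sN_I=\bigoplus_{n\ge0}I^nN\qquad\text{and}\qquad \sC_I=\bigoplus_{n\ge0}\coker\big(F(M)\to F(M/I^nN)\big).
\]
The second is finitely generated by Lemma~\ref{lem:kercoker}. Put $\ell_N(I)=\dim(\sN_I/\fm\sN_I)$ and $\gamma=\dim(\sC_I/\fm\sC_I)$.
\end{notation}

\begin{theorem}\label{th:degree}
With Notation~\ref{not:deg}, suppose that $\lambda_R(L_{\un})$ is finite for $\un\gg0$. Then it is given for $\un\gg0$ by a polynomial $P$, and
\[
\deg P=\max\{\dim F(M),\,\gamma-1\}.
\]
Moreover, $\gamma\le\ell_N(I)$.
\end{theorem}

\begin{proof}
Wherever it is finite, $\lambda_R(L_{\un})$ equals the counting function $h_\fm(\un)$ of Theorem~\ref{th:filtration}(1). By Lemma~\ref{lem:count}, $P$ exists and has the same degree as $P(t,\dots,t)$. As $\bI^{(n,\dots,n)}=I^n$, we may assume $r=1$. Put $U=F(M)$. By \eqref{eq:four},
\begin{equation}\label{eq:sum}
P(n)=\lambda_R(U/\sK_n)+\lambda_R(\sC_n)\quad\text{for }n\gg0,
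\end{equation}
where $\sC=\sC_I$. Since $\sK$ is a finitely generated $R[It]$-submodule of $U[t]$, we can choose $c$ such that $\sK_n=I^{n-c}\sK_c$ and $\lambda_R(L_n)<\infty$ for all $n\ge c$.

The module $\sC_{\ge c}$ is finitely generated and has components of finite length, so a power of $\fm$ annihilates it. Its Hilbert polynomial therefore has the same degree as that of $\sC/\fm\sC$, namely $\max\{\gamma-1,-1\}$.

Since $U/\sK_c$ has finite length and $I\subseteq\fm$, we have $I^eU\subseteq\sK_c$ for some $e$. Hence
\[
I^{n-c+e}U\subseteq\sK_n\subseteq I^{n-c}U\quad\text{for all }n\ge c .
\]
The second inclusion, for $n=c+1$, shows that $U/IU$ has finite length. So $\lambda_R(U/\sK_n)$ lies between two shifts of the Hilbert-Samuel function of $U$ with respect to $I$. It is eventually a polynomial by \eqref{eq:sum}, and its degree must be $\dim U$. Both summands in \eqref{eq:sum} are non-negative, so their leading terms cannot cancel. This proves the formula.

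Finally, $\Supp\sC_I\subseteq\Supp\sN_I$ by Lemma~\ref{lem:kercoker}. Intersecting with $V(\fm R[It])$ gives $\gamma\le\ell_N(I)$.
\end{proof}

We can now assemble the main theorem.

\begin{theorem}\label{th:main}
Let $I_1,\dots,I_r$ be ideals of $R$, and let $N\subseteq M$ be in $\fgmod(R)$. Let $F$ be a coherent functor with a subfunctor $F'$, and put $L_{\un}=F(M/\bI^{\un}N)$. There is $\uc\in\bn^r$ such that the following hold.
\begin{enumerate}[\rm (1)]
\item For every ideal $J$ and every prime $\fp$, both $\grade(J,L_{\un})$ and $\depth(L_{\un})_\fp$ are constant on each $\uc$-cell.
\item The set $\Ass_RF'(M/\bI^{\un}N)$ is constant on each $\uc$-cell.
\item The $L_{\un}$ have prime filtrations involving finitely many primes altogether, whose multiplicities are polynomial on each $\uc$-cell. On each cell, $\lambda_R(L_{\un})$ is either always infinite or given by a polynomial.
\item With Notation~\ref{not:deg}, if $\lambda_R(L_{\un})$ equals a polynomial $P(\un)$ for $\un\ge\uc$, then $\deg P=\max\{\dim F(M),\gamma-1\}$. In particular,
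\[
\dim F(M)\le\deg P\le\max\{\dim F(M),\,\ell_N(I)-1\}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We are in the standard case, by Example~\ref{ex:setup}. Parts (1), (2) and (4) are Theorem~\ref{th:uniform}, Proposition~\ref{prop:sub} and Theorem~\ref{th:degree}. Part (3) follows from Theorem~\ref{th:filtration}(1) and Lemma~\ref{lem:count}. Indeed, $\lambda_R(L_{\un})$ is finite exactly when $h_\fp(\un)=0$ for all non-maximal $\fp$, and it then equals $\sum_\fp h_\fp(\un)$. Take $\uc$ large enough for all the parts.
\end{proof}

\begin{remark}\label{rmk:optimal}
Whenever $\ell_N(I)\ge1$, the functor $F=\Tor_1^R(k,-)$ has $\dim F(M)\le0$ and $\deg P=\ell_N(I)-1$, by Theorem~\ref{th:betti} below. So $\ell_N(I)-1$ cannot be lowered for any such $M$, $N$ and ideals. It can be much smaller than the number $\ell_M(\bI)-r$ of \cite{DGPPS}. For instance, take $r=1$, $I=\fm$, $\dim N=1$ and $M=R\oplus N$. The two numbers are then $0$ and $\dim R-1$.
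\end{remark}

The next example shows the role of the assumptions on the functors. It contrasts with \cite[Thm.~4.2]{Se17}, by which $\Ass_RF(M/I^nM)$ stabilizes for finitely generated functors over a Dedekind domain.

\begin{example}\label{ex:functors}
Let $x\in R$, and let $J_0=R,J_1,J_2,\dots$ be ideals with $xJ_n\subseteq J_{n+1}\subseteq J_n$. Define
\[
F'(X)=\sum_{n\ge0}J_n\,(0:_Xx^n)\qquad\text{and}\qquad F''(X)=X/F'(X).
\]
Then $F'$ is a subfunctor of the identity functor $h_R$, and $F''$ is finitely generated. We have $x^{m-n}J_n\subseteq J_m$ for $n\le m$, and $J_n\subseteq J_m$ for $n\ge m$. Hence
\[
F'(R/(x^m))=J_m/(x^m)\qquad\text{and}\qquad F''(R/(x^m))=R/J_m .
\]

(1) Take $R=k[[x,y,z]]$, $J_{2j}=(x^j)$ and $J_{2j+1}=x^j\fm$. Then $\fm\in\Ass_RF''(R/(x^m))$ exactly when $m$ is odd. For $j\ge1$, the module $F'(R/(x^{2j}))\cong R/(x^j)$ has depth $2$, while $F'(R/(x^{2j+1}))\cong\fm/(x^{j+1})$ has depth $1$. So the grade of $\fm$ stabilizes for neither functor.

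(2) Take $R=k[[x]]$ and $J_n=(x^{\lfloor\sqrt n\rfloor})$. The lengths of $F'(R/(x^m))$ and $F''(R/(x^m))$ are $m-\lfloor\sqrt m\rfloor$ and $\lfloor\sqrt m\rfloor$. Neither is eventually a polynomial.
\end{example}

\section{Applications}\label{sec:appl}

Write $\beta_i(\fp,L)$ and $\mu^i(\fp,L)$ for the Betti and Bass numbers of $L_\fp$ over $R_\fp$. At the maximal ideal of a local ring $R$, we also write $\beta_i^R(L)$ and $\mu^i_R(L)$. Part (1) of the next lemma is in \cite[Lem.~3.1]{Ki23}, as is part (2) when $R/\fq$ is Gorenstein.

\begin{lemma}\label{lem:bass}
Let $(R,\fm,k)$ be local, $\fq$ a prime ideal generated by $\by=y_1,\dots,y_s$, and $L\in\fgmod(R)$. Put $\bar R=R/\fq$, and let $t\ge0$.
\begin{enumerate}[\rm (1)]
\item If $\Tor_j^R(\bar R,L)$ is $\bar R$-free for $j\le t$, then $\beta_i(\fm,L)=\beta_i(\fq,L)$ for $i\le t$.
\item If $\Ext^j_R(\bar R,L)$ is $\bar R$-free for $j\le t$, then
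\[
\mu^i(\fm,L)=\sum_{j=0}^i\mu^j(\fq,L)\,\mu_{\bar R}^{i-j}(\bar R)\quad\text{for }i\le t .
\]
\item If every $H_j(\by;R)$ is $\bar R$-free, and $\Ext^j_R(\bar R,L)=0$ for $s<j\le2s+1$, then $\Ext^j_R(\bar R,L)=0$ for all $j>s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\Phi$ be a minimal free resolution of $L$. A matrix over $\bar R$ with entries in the maximal ideal and with free cokernel is zero. So the differentials $\partial_1,\dots,\partial_{t+1}$ of $\Phi\otimes_R\bar R$ vanish, one after another. Thus $\Tor_i^R(\bar R,L)$ has rank $\beta_i(\fm,L)$ for $i\le t$. Localizing at $\fq$ shows that this rank is $\beta_i(\fq,L)$.

(2) Let $E$ be an injective resolution of $L$. Then $C=\Hom_R(\bar R,E)$ is a complex of injective $\bar R$-modules, and $\Hom_{\bar R}(k,C)=\Hom_R(k,E)$. For $j\le t$, the module $H^j(C)$ is free of rank $\mu^j(\fq,L)$. Lifting bases to cocycles gives a chain map $\bigoplus_{j\le t}H^j(C)[-j]\to C$ whose cone has no cohomology in degrees $\le t$. This map induces isomorphisms on $\Ext^i_{\bar R}(k,-)$ for $i\le t$, which gives the formula.

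(3) Suppose not, and let $m>s$ be least with $\Ext^m_R(\bar R,L)\ne0$. Then $m\ge2s+2$. Consider the spectral sequence
\[
E_2^{a,b}=\Ext_R^a\big(H_b(\by;R),L\big)\Longrightarrow H^{a+b}(\by;L).
\]
No non-zero differential leaves the position $(m,0)$. Those arriving there come from the positions $(m-u,u-1)$ with $2\le u\le s+1$. The terms in these positions vanish, because $s<m-u<m$ and $H_{u-1}(\by;R)$ is $\bar R$-free. So $E_\infty^{m,0}=\Ext^m_R(\bar R,L)\ne0$. This contradicts $H^m(\by;L)=0$.
\end{proof}

The following theorem makes \cite[Thm.~3.1]{DGPPS} uniform over $\Spec R$. Part (2) also removes the hypotheses from \cite[Thm.~1.1]{Ki23}.

\begin{theorem}\label{th:homological}
With Setup~\ref{setup}, the following hold.
\begin{enumerate}[\rm (1)]
\item Fix $i\ge0$. There is a finite set of counting functions such that, for every prime $\fp$, both $\beta_i(\fp,L_{\un})$ and $\mu^i(\fp,L_{\un})$ are $\bn$-linear combinations of them. In the standard case, there is therefore $\uc$, independent of $\fp$, such that both are polynomial on each $\uc$-cell.
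\item There is an admissible partition such that, for every prime $\fp$, both $\pd_{R_\fp}(L_{\un})_\fp$ and $\id_{R_\fp}(L_{\un})_\fp$ are constant on each part.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\fq=(y_1,\dots,y_s)$ be a prime, and put $t=\max\{i,2s+1\}$. By Theorem~\ref{th:filtration}(2), there is $f_\fq\notin\fq$ such that all the modules
\[
\Tor_j^R(R/\fq,L_{\un}),\qquad\Ext^j_R(R/\fq,L_{\un}),\qquad H_j(\by;R)\qquad(j\le t,\ \un\in\bn^r)
\]
become free over $(R/\fq)_{f_\fq}$ after inverting $f_\fq$. The same theorem shows that $\beta_j(\fq,L_{\un})$ and $\mu^j(\fq,L_{\un})$ are counting functions. By Lemma~\ref{lem:cover}, finitely many sets $V(\fq)\setminus V(f_\fq)$ cover $\Spec R$. Keep the finitely many counting functions that belong to these $\fq$ and to $j\le t$. Now (1) follows from Lemma~\ref{lem:bass}(1),(2) and Lemma~\ref{lem:count}.

For (2), take an admissible partition on each part of which each of these functions is identically zero or nowhere zero. Let $\fp\in V(\fq)\setminus V(f_\fq)$, with $\fq$ from the finite cover. Since $\dim R_\fq\le s$, a finitely generated $R_\fq$-module of finite projective or injective dimension has that dimension at most $s$.

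If $\beta_{s+1}(\fq,L_{\un})\ne0$, then the projective dimension is infinite at $\fq$, hence at $\fp$. Otherwise Lemma~\ref{lem:bass}(1) gives $\pd_{R_\fp}(L_{\un})_\fp=\sup\{j\le s:\beta_j(\fq,L_{\un})\ne0\}$.

If $\mu^j(\fq,L_{\un})\ne0$ for some $s<j\le2s+1$, then the injective dimension is infinite at $\fq$, hence at $\fp$. Otherwise Lemma~\ref{lem:bass}(3) gives $\Ext^j_R(R/\fq,L_{\un})_\fp=0$ for all $j>s$. The formula of Lemma~\ref{lem:bass}(2) then holds over $R_\fp$ in every degree. So $\id_{R_\fp}(L_{\un})_\fp=\sup\{m:\mu^m(\fp,L_{\un})\ne0\}$ depends on $\un$ only through the set $\{j\le s:\mu^j(\fq,L_{\un})\ne0\}$.

In all cases, the value depends only on $\fp$ and on the part containing $\un$.
\end{proof}

Next we determine the degrees of the first Betti polynomials. For earlier results, under assumptions on the ring or the ideal, see \cite{KT07,HW11}.

\begin{theorem}\label{th:betti}
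With Notation~\ref{not:deg}, put $\ell=\ell_N(I)$ and $L_{\un}=F(M/\bI^{\un}N)$. For every $i$, the polynomials giving $\beta_i^R(L_{\un})$ and $\mu^i_R(L_{\un})$ for $\un\gg0$ have degree at most $\max\{0,\ell-1\}$. For $1\le i\le\ell$, the polynomial giving $\beta_i^R(M/\bI^{\un}N)$ has degree exactly $\ell-1$.
\end{theorem}

\begin{proof}
The bound is Theorem~\ref{th:degree} for $\Tor_i^R(k,F(-))$ and $\Ext^i_R(k,F(-))$. For the equality, Lemma~\ref{lem:count} lets us assume $r=1$. If $\ell=1$, then $0\ne I^nN\subseteq\fm M$ for $n\ge1$. So $M/I^nN$ is not free, and its first Betti number is non-zero.

Let $\ell\ge2$. By the long exact sequence of Tor, $\beta_i^R(M/I^nN)-\beta^R_{i-1}(I^nN)$ is bounded in $n$. Hence it suffices to show that the graded module $\Tor_j^R(k,\sN_I)$ has dimension at least $\ell$ for $0\le j<\ell$.

Write $R[It]$ as a quotient of a standard graded polynomial ring $S$ over $R$. Choose $\fP\in\Supp_S(\sN_I/\fm\sN_I)$ with $\dim S/\fP=\ell$, and put $X=(\sN_I)_\fP$. The local homomorphism $R\to S_\fP$ is flat, and its closed fibre is regular, say of dimension $e$. So $\dim S_\fP=\dim R+e$. Also,
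\[
\dim X\le\dim R[It]-\ell\le\dim R+1-\ell .
\]
Suppose $\Tor_j^R(k,X)=0$. Then $j\ge1$, and the $(j-1)$st syzygy of $X$ over $S_\fP$ is flat over $R$, by the local criterion of flatness \cite[Thm.~22.3]{Mat86}. The minimal $S_\fP$-free resolution of this syzygy therefore remains a minimal resolution modulo $\fm$, so it has length at most $e$. Thus $\pd_{S_\fP}X\le j-1+e$.

By the intersection theorem of Peskine-Szpiro and Roberts \cite{Ro87}, the dimension of a local ring is at most $\pd X+\dim X$ for every non-zero finitely generated module $X$. This gives
\[
\dim R+e\le(j-1+e)+(\dim R+1-\ell),
\]
that is, $j\ge\ell$. Hence $\fP\in\Supp_S\Tor_j^R(k,\sN_I)$ for $0\le j<\ell$, as required.
\end{proof}

The range $1\le i\le\ell$ cannot be enlarged: if $I$ is generated by a regular sequence of length $\ell$, then $\beta^R_{\ell+1}(R/I^n)=0$.

The index $\uc$ in Theorem~\ref{th:homological}(1) is allowed to depend on $i$. This cannot be avoided, even for $M/I^nM$ at a single prime.

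\begin{example}\label{ex:nonuniform}
Let $k$ be a field. Put
\[
\Lambda=k[a,a']/(a,a')^2\otimes_kk[b,b']/(b,b')^2,\qquad S=k[x,y],\qquad R=\Lambda[x,y].
\]
Grade $R$ by the degree in $x,y$. Let $I=(x,y)$ and $\fm=(a,a',b,b',x,y)$. Let $X$ be the graded free $S$-module with a basis consisting of $e$ in degree $1$ and $e',e'',f$ in degree $0$. Make it an $R$-module by
\[
ae=xf,\qquad be=yf,\qquad a'e'=b'e''=f,
\]
all other products of $a,a',b,b'$ with basis elements being zero. Let $Y$ be the submodule $Se\oplus Sf$. Put $W=X\oplus Y$ and $M=W_{\ge1}$. We claim that \emph{for each $i\ge5$, neither $\beta_i(\fm,M/I^nM)$ nor $\mu^i(\fm,M/I^nM)$ agrees with a polynomial on the set $n\ge i-3$.}

The minimal $\Lambda$-free resolution $\Phi$ of $k$ has as a basis the pairs $[v,w]$, where $v$ is a word in $a,a'$ and $w$ is a word in $b,b'$. Its differential is
\[
\partial[v,w]=v_1[v^-,w]+(-1)^{|v|}w_1[v,w^-].
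\]
Here $v_1$ is the first letter of $v$, the word $v^-$ is the rest of $v$, and the term belonging to an empty word is omitted. Both $\Phi\otimes_\Lambda W$ and $\Hom_\Lambda(\Phi,W)$ are complexes of finite graded free $S$-modules generated in degrees $0$ and $1$. Their modules of cycles $Z_j$ and $Z^j$ are free, since $S$ has global dimension $2$.

Write $\Delta^2h(n)=h(n)-2h(n-1)+h(n-2)$. For the Hilbert function of a graded free $S$-module, this counts the basis elements of degree $n$. So for $n\ge2$, the numbers $\Delta^2\beta_j^\Lambda(W_n)$ and $\Delta^2\mu^j_\Lambda(W_n)$ count the basis elements of degree $n$ in $Z_j\oplus Z_{j+1}$ and in $Z^j\oplus Z^{j-1}$ respectively. They are non-negative, and zero for $n\gg0$.

Put $m=i-2$. A bidiagonal map $S(-1)^{m+1}\to S^m$ with rows $(\dots,x,\pm y,\dots)$ has kernel $S(-m-1)$, generated by a vector of signed monomials of degree $m$. We locate this map in both complexes.
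\begin{itemize}
\item In $\Phi\otimes_\Lambda Y$, the sources $e[a^p,b^q]$ with $p+q=m$ and the targets $f[a^p,b^q]$ with $p+q=m-1$ span a direct summand of the differential. It is a bidiagonal map of this kind.
\item In $\Hom_\Lambda(\Phi,X)$, take as sources $e[a^pa',b^qb']^*$ with $p+q=m$, together with $e'[\emptyset,b^{m+1}b']^*$ and $e''[a^{m+1}a',\emptyset]^*$. Take as targets $f[a^pa',b^qb']^*$ with $p+q=m+1$. These span a direct summand of the differential. Up to sign, the last two sources map to the targets with $p=0$ and with $q=0$. Cancelling these two pairs leaves a bidiagonal map of this kind.
\end{itemize}
Thus $S(-m-1)$ is a direct summand of both $Z_{i-2}$ and $Z^i$. Hence $\Delta^2\beta^\Lambda_{i-2}(W_n)$ and $\Delta^2\mu_\Lambda^i(W_n)$ are positive at $n=i-1$.

Now let $n\ge2$ and $T=M/I^nM=W_1\oplus\dots\oplus W_n$. As a complex of $\Lambda$-modules, the Koszul complex of $x,y$ on $T$ is the direct sum of the strands $0\to T_j\to T_{j+1}^2\to T_{j+2}\to0$. The strands with $j\le0$ do not depend on $n$, and those with $1\le j\le n-2$ are exact. The strand $j=n-1$ is quasi-isomorphic to $W_{n+1}$ placed in the middle, and the strand $j=n$ is $W_n$ placed on the left. The tensor product of $\Phi$ with the Koszul complex of $x,y$ resolves $k$ over $R$. So, up to constants independent of $n$,
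\[
\beta_i(\fm,T)=\beta^\Lambda_{i-2}(W_n)+\beta^\Lambda_{i-1}(W_{n+1}),\qquad
\mu^i(\fm,T)=\mu_\Lambda^i(W_n)+\mu_\Lambda^{i-1}(W_{n+1}).
\]
The second differences of these functions vanish for $n\gg0$, and are positive at $n=i-1\ge4$. This proves the claim.
\end{example}

By Theorem~\ref{th:uniform}, every invariant determined by the local depths stabilizes. Here is an instance. Let $(R,\fm)$ be local and $L\in\fgmod(R)$, and let $K^j(L)$ be the Matlis dual of $H^j_\fm(L)$, viewed as an $\widehat R$-module. For $t\ge1$, the $t$th \emph{Serre depth} of $L$ is
\[
S_t\text{-}\depth L=\inf\{j:K^j(L)\ne0\text{ and }\dim K^j(L)\ge j-t+1\}.
\]
Ficarra conjectured that the Serre depths of $R/I^n$ are eventually constant, and proved this for monomial ideals \cite[Conj.~G and Thm.~F]{F26}.

\begin{corollary}\label{cor:serre}
With Setup~\ref{setup}, let $R$ be local. For every $t\ge1$, the value $S_t\text{-}\depth L_{\un}$ is constant on each part of the partition in Theorem~\ref{th:uniform}. In particular, all the Serre depths of $R/I^n$ are constant for $n\gg0$.
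\end{corollary}

\begin{proof}
Write $\widehat R$ as a quotient of a complete regular local ring $S$ of dimension $d$. Local duality gives $K^j(L)\cong\Ext_S^{d-j}(\widehat L,S)$. By the Auslander-Buchsbaum formula, the least $j$ for which a given prime $\fP$ of $\widehat R$ lies in $\Supp K^j(L)$ is $\depth\widehat L_\fP+\dim\widehat R/\fP$. Hence
\begin{equation}\label{eq:serre}
S_t\text{-}\depth L=\inf\{\depth\widehat L_\fP+\dim\widehat R/\fP:\depth\widehat L_\fP<t\}.
\end{equation}
For $\fp=\fP\cap R$, we have $\depth\widehat L_\fP=\depth L_\fp+\depth\widehat R_\fP/\fp\widehat R_\fP$ by \cite[Prop.~1.2.16]{BH98}. Now apply Theorem~\ref{th:uniform}.
\end{proof}

For $R/I^n$ itself, one can also combine \eqref{eq:serre} with the semi-local case of \cite[Thm.~1.1]{Ki22}.

Finally, uniformity in $\fp$ allows the ideals themselves to vary. The bound obtained in this way is not explicit. For monomial ideals, explicit bounds for the stability of associated primes are known, see \cite{Tr26}.

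\begin{theorem}\label{th:stillman}
For positive integers $r,m,d$, there is $\uc=\uc(r,m,d)\in\bn^r$ with the following property. Let $R$ be a polynomial ring in any finite number of variables over any field. Let $I_1,\dots,I_r$ be ideals, each generated by at most $m$ polynomials of degree at most $d$. Then $\Ass_R(R/\bI^{\un})$, $\grade(J,R/\bI^{\un})$ and $\depth(R/\bI^{\un})_\fp$ are constant on each $\uc$-cell, for all ideals $J$ and all primes $\fp$.
\end{theorem}

\begin{proof}
As before, it suffices to treat the local depths.

Fix $b\ge0$. Let $T$ be the polynomial ring over $\bz$ on the coefficients of $rm$ generic polynomials of degree at most $d$ in $\mathbf u=u_1,\dots,u_b$. Taken $m$ at a time, these polynomials generate ideals $\fa_1,\dots,\fa_r$ of $T[\mathbf u]$. We first find $\uc_b$ such that $\depth(R'/\fa^{\un}R')_\fp$ is constant on $\uc_b$-cells, for every homomorphism from $T$ to a field $k$, every flat Noetherian $k[\mathbf u]$-algebra $R'$, and every $\fp\in\Spec R'$.

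Let $\ft\in\Spec T$, and put $L_{\un}=T[\mathbf u]/(\fa^{\un}+\ft T[\mathbf u])$. By Theorem~\ref{th:filtration}(1), these modules are filtered by finitely many finitely generated $T/\ft$-algebras. By generic freeness \cite[Thm.~24.1]{Mat86}, there is $f\in T\setminus\ft$ such that every $(L_{\un})_f$ is free over $T'=(T/\ft)_f$. Suppose that $T\to k$ factors through $T'$. Let $\fP$ and $\fs$ be the contractions of $\fp$ to $T'[\mathbf u]$ and to $T'$. Put $\bar L_{\un}=(L_{\un})_\fP/\fs(L_{\un})_\fP$. The module $(L_{\un})_\fP$ is flat over $T'_\fs$, and $R'_\fp$ is flat over $\kappa(\fs)[\mathbf u]_\fP$. So two applications of \cite[Prop.~1.2.16]{BH98} give
\begin{align*}
\depth(L_{\un})_\fP&=\depth\bar L_{\un}+\depth T'_\fs,\\
\depth(R'/\fa^{\un}R')_\fp&=\depth\bar L_{\un}+\depth R'_\fp/\fP R'_\fp .
\end{align*}
Hence the index given by Theorem~\ref{th:main}(1) for the $L_{\un}$ works whenever the kernel of $T\to k$ lies in $V(\ft)\setminus V(f)$. Lemma~\ref{lem:cover}, applied to $T$, now yields $\uc_b$.

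Let $R$ and the $I_j$ be as in the statement. By \cite[Prop.~1.2.16]{BH98} and faithful flatness, we may assume that the ground field $k$ is algebraically closed. The generators have at most $rmd$ homogeneous components of positive degree. By the theorem of Ananyan-Hochster \cite[Thm.~B and Cor.~B]{AH20}, these lie in a subalgebra $k[g_1,\dots,g_b]$, where $g_1,\dots,g_b$ is a regular sequence of forms and $b$ is at most a number $b_0$ depending only on $r,m,d$. This subalgebra is a polynomial ring over which $R$ is free. The generators have degree at most $d$ as polynomials in $g_1,\dots,g_b$. So $I_j=\fa_jR$ for a suitable homomorphism $T\to k$, where $u_1,\dots,u_b$ are sent to $g_1,\dots,g_b$. Any $\uc$ with $\uc\ge\uc_b$ for all $b\le b_0$ has the required property.
\end{proof}

\end{document}
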